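\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Bd}{B^{\mathrm{diag}}}
\newcommand{\Bo}{B^{\mathrm{off}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The error term in the variance of $\mathrm{GL}(2)$ Fourier coefficients\\ in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic formula for the variance modulo $q$ of the first $X$ Hecke eigenvalues of a holomorphic cusp form for $\mathrm{SL}_2(\mathbb Z)$, with error term $O(X^{5/6+\eps})$ for every $q\le X$. This improves results of Lau--Zhao and of Montaigu. We also show that, in mean square over $X$ and $q$, the error term has order exactly $X^{1/2+o(1)}\min(q,X/q)^{1/4}$.
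\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Variances in arithmetic progressions}

By the Barban--Davenport--Halberstam theorem, the primes are well distributed in mean square to moduli far beyond the reach of pointwise estimates. That theorem needs an average over the modulus. So do Motohashi's analogue for the divisor function \cite{Mot} and the recent formula of Sun and Zhang \cite{SZ} for smoothly weighted coefficients on $\mathrm{GL}(m)$. On $\mathrm{GL}(2)$, the Voronoi formula allows one to treat a single modulus. For smooth weights and prime moduli, all the moments are computed in \cite{FGKM}. Here we keep the sharp cut-off, which is the main source of difficulty.

Fix a Hecke cusp form $f(z)=\sum_{n\ge1}a(n)n^{(k-1)/2}e(nz)$ of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$, with $a(1)=1$. Put
\[
A(X,q)=\sum_{b=1}^q\Big|\sum_{\substack{n\le X\\ n\equiv b\,[q]}}a(n)\Big|^2,\qquad
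c=\operatorname*{Res}_{s=1}\sum_{n\ge1}\frac{a(n)^2}{n^s},\qquad g(q)=\sum_{r\mid q}\frac{\varphi(r)}r .
\]
Blomer \cite{Blo} proved that $A(X,q)\ll X^{1+\eps}$. Lau and Zhao \cite{LZ} discovered a transition at $q=X^{1/2}$, and for $X^{1/2}<q<X$ they obtained
\[
A(X,q)=cX+O\big(q^{-1/2}X^{5/4}g(q)+q^{1/6}X^{5/6}\tau(q)\big).
\]
The best result that we know of in this range is due to Montaigu \cite[Theorem 1.1]{Mon}:
\begin{equation}\label{Mon}
A(X,q)=cX+O\big(q^{-1}X^{3/2}g(q)+q^{5/54}X^{47/54+\eps}+q^{1/2}X^{1/2}\big).
\end{equation}
The second error term in \eqref{Mon} is always at least $X^{11/12}$. The third is as large as the main term when $q\asymp X$.

\subsection{Statement of the main results}

We use a main term which is valid on both sides of the transition. Let
\[
\Omega(\xi)=2\pi\int_0^1J_{k-1}(4\pi\sqrt{\xi x})\dd x,\qquad
\Phi(y)=\frac1y\sum_{n\ge1}a(n)^2\,\Omega\Big(\frac ny\Big)^2,
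\]
\[
\MT(X,q)=\frac Xq\sum_{r\mid q}\varphi(r)\,\Phi\Big(\frac{r^2}X\Big),\qquad E(X,q)=A(X,q)-\MT(X,q).
\]
Let $0\le\theta\le7/64$ be such that the Hecke eigenvalues of Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$ satisfy $|\lambda(n)|\le\tau(n)n^\theta$. The value $\theta=7/64$ is admissible by Kim and Sarnak \cite[Appendix 2]{Kim}.

\begin{thm}\label{th1}
For all $1\le q\le X$ we have
\[
A(X,q)=\MT(X,q)+O(X^{5/6+\eps}).
\]
More precisely, $E(X,q)\ll X^\eps\,\cE(X,q)$, where
\[
\cE(X,q)=\begin{cases}
q^{1/3}X^{2/3}&\text{if }q<X^{3/7},\\
q^{7/20}X^{3/5}+q^{\theta/2}X^{3/4}&\text{if }X^{3/7}\le q\le X^{2/3},\\
\min\big(X^{5/6},\,q^{-1/2+2\theta/3}X^{7/6}\big)&\text{if }X^{2/3}<q\le X.
\end{cases}
\]
\end{thm}

With the main term $cX$, this gives an error term which is best possible for $q$ up to $X^{2/3-\delta}$.

\begin{cor}\label{cor}
Assume $X^{1/2}\le q\le X$.
\begin{enumerate}
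\item We have $A(X,q)=cX+O\big(q^{-1}X^{3/2}g(q)+X^\eps\cE(X,q)\big)$. In particular, for fixed $\delta>0$ and $q\le X^{2/3-\delta}$, the error term is $O(q^{-1}X^{3/2}g(q))$.
\item For each $\alpha\in(\frac12,\frac23)$ and all large $X$, there is a modulus $q\asymp X^\alpha$ such that $cX-A(X,q)\gg q^{-1}X^{3/2}g(q)$.
\item Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$. If $q$ is prime, the term $q^{-1}X^{3/2}g(q)$ in the first formula may be replaced by $X^{1+\eps}(X/q^2)^{1-\Theta/2}$.
\end{enumerate}
\end{cor}

\begin{rmk}
The third part extends the conditional refinement in \cite[\S1.2]{Mon} to all values of $\Theta$. Any zero-free half-plane can be inserted into it, such as $\Theta\le7/8$ from the preprint \cite{OAI}. The second part shows that no such information can help for general $q$.
\end{rmk}

\begin{rmk}
For $\theta=0$, the last bound in Theorem \ref{th1} is $X^{2/3}(X/q)^{1/2}$. This corresponds to the classical exponent $2/3$ for one shifted convolution sum, with square-root cancellation among the $X/q$ shifts. Remark \ref{nearX} gives a complement for $q$ very close to $X$.
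\end{rmk}

Our second theorem determines the true size of the error term, at every scale of the modulus.

\begin{thm}\label{th2}
For $1\le Q\le X$ we have
\[
\frac1{QX}\sum_{q\le Q}\int_X^{2X}E(x,q)^2\dd x\ll X^{1+\eps}\min(Q,X/Q)^{1/2}.
\]
If $Q=X^\alpha$ with $\alpha\in(0,1]$ fixed and $X$ is large, the left-hand side is $\gg X^{1-\eps}\min(Q,X/Q)^{1/2}$.
\end{thm}

\begin{rmk}
The natural conjecture is therefore $E(X,q)\ll X^{1/2+\eps}\min(q,X/q)^{1/4}$. Theorem \ref{th2} proves it for almost all pairs $(X,q)$ and shows that the exponents cannot be lowered. We do not prove it for all pairs. For $q=1$ it is the conjecture $\sum_{n\le X}a(n)\ll X^{1/4+\eps}$. We also do not treat the divisor function, which is the subject of \cite[Theorem 1.2]{Mon}.
\end{rmk}

\subsection{Sketch of the proof}

As in \cite{LZ}, the main term is the diagonal that appears after Voronoi summation. From \cite{Mon} we take the use of Mellin inversion to evaluate it, and the idea of viewing the dual off-diagonal as a shifted convolution problem.

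We split the cut-off into smooth pieces of all lengths and estimate each pair of pieces separately. The shifted convolution sums are expanded spectrally, in the manner of Good \cite{Good} and Jutila \cite{Jut96} (see also \cite{BH}), and the spectral large sieve gives cancellation among the shifts. The exponent $5/6$ is independent of $\theta$ thanks to an application of H\"older's inequality which is due to Blomer and Mili\'cevi\'c \cite{BM}.

The term $(qX)^{1/2}$ in \eqref{Mon} comes from removing the smoothing by the Cauchy--Schwarz inequality. For large $q$ we smooth on a scale $H_0\le q$, so that only $O(H_0)$ residue classes are affected. We then prove that these classes carry no more than their share of the variance.

The upper bound in Theorem \ref{th2} uses no spectral theory. After Voronoi summation the weights depend only on $\sqrt x/q$. Averaging over this quantity cuts the shifted sums into short pieces, and averaging over $q$ gives square-root cancellation in each piece.

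Section \ref{s2} contains the tools. Theorem \ref{th1} and Corollary \ref{cor} are proved in Section \ref{s3}, and Theorem \ref{th2} in Section \ref{s4}.

\medskip\noindent\textbf{Notations.} We write $e(x)=e^{2i\pi x}$, $\kappa=k-1$ and $L=X/q$. The Ramanujan sum is $c_r(h)$, and $n\sim N$ means $N\le n<2N$. We assume that $X$ is large. Implied constants may depend on $f$, on $\eps$, on fixed exponents and on orders of differentiation. The value of $\eps$ may change from line to line. A quantity is \emph{negligible} if it is $O_A(X^{-A})$ for every $A$.

\section{Preliminaries and background}\label{s2}
\subsection{Analytic and modular tools}

The numbers $a(n)$ are real. We use the estimates of Deligne, Rankin--Selberg and Wilton, the last one being uniform in $\alpha\in\mathbb R$:
\[
a(n)\ll n^\eps,\qquad \sum_{n\le x}a(n)^2=cx+O(x^{3/5}),\qquad \sum_{n\le x}a(n)e(\alpha n)\ll x^{1/2+\eps}.
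\]
The Hankel transform $\check w(\xi)=2\pi\int_0^\infty w(x)J_\kappa(4\pi\sqrt{\xi x})\dd x$ is unitary on $L^2(0,\infty)$, and the same holds with any integer in place of $\kappa$. For $w\in C_c^\infty(0,\infty)$ and $(h,r)=1$, the Voronoi formula \cite[Lemma 1]{BM} reads
\begin{equation}\label{vor}
\sum_na(n)e\Big(\frac{hn}r\Big)w(n)=\frac{i^k}r\sum_na(n)e\Big(-\frac{\bar hn}r\Big)\check w\Big(\frac n{r^2}\Big).
\end{equation}
We also use Sobolev's inequality: if $J$ is an interval of length $\delta$, then
\begin{equation}\label{sob}
\sup_J|\phi|^2\ll\delta^{-1}\int_J\big(|\phi|^2+\delta^2|\phi'|^2\big).
\end{equation}

Let $u_\pi$ run over an orthonormal basis of Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$ and over the Eisenstein series $E(z,\frac12+it)$. Let $\mathrm d\pi$ be the counting measure on the former and $\mathrm dt/4\pi$ on the latter. The spectral parameters $t_\pi$ are real. For $n\ge1$, the $n$-th Fourier coefficient of $u_\pi$ is $\rho_\pi\lambda_\pi(n)\sqrt yK_{it_\pi}(2\pi ny)$, where $\lambda_\pi(1)=1$. Put $c_\pi=\rho_\pi\langle y^k|f|^2,u_\pi\rangle$.

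\begin{lemma}
For $U,\Delta,N,d\ge1$, $\tau\in\mathbb R$ and $p\in\{1,2\}$ we have
\begin{align}
\int_{|t_\pi|\le U}|c_\pi|^2\dd\pi&\ll U^{2k+\eps},\label{good}\\
\int_{|t_\pi|\le U}|\lambda_\pi(d)|^{2p}\dd\pi&\ll(U^2+d^{p/2})^{1+\eps},\label{kuz}\\
\int_{|t_\pi-\tau|\le\Delta}\Big|\sum_{n\le N}b_n\lambda_\pi(n)\Big|^2\dd\pi&\ll\big(\Delta(\Delta+|\tau|)+N\big)^{1+\eps}\sum_n|b_n|^2.\label{ls}
\end{align}
\end{lemma}

\begin{proof}
For cusp forms, $|\rho_\pi|^2/\cosh(\pi t_\pi)=t_\pi^{o(1)}$ by theorems of Hoffstein--Lockhart and Iwaniec (see \cite[\S2]{BM}). For Eisenstein series this quotient is $4|\zeta(1+2it)|^{-2}\ll(1+|t|)^\eps$. Thus \eqref{good} follows from Good's bound \cite{Good}
\[
\int_{|t_\pi|\le U}|\langle y^k|f|^2,u_\pi\rangle|^2e^{\pi|t_\pi|}\dd\pi\ll U^{2k}.
\]
For $p=1$, \eqref{kuz} is Kuznetsov's estimate \cite{Kuz}. The case $p=2$ follows from $\lambda_\pi(d)^2=\sum_{s\mid d}\lambda_\pi(s^2)$. Finally, \eqref{ls} is Jutila's large sieve \cite[Theorem 1.1]{Jut00} together with its continuous analogue. Both are stated in \cite[\S3.2]{Suv}.
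\end{proof}

\subsection{Special functions}

Let $1\le H\le Y\le X$. An \emph{$H$-bump at $Y$} is a smooth real function $w$ with $w^{(j)}\ll_jH^{-j}$ for all $j\ge0$, supported in a subinterval of $[Y/8,Y]$ of length at most $8H$.

\begin{lemma}\label{bump}
Let $w$ be an $H$-bump at $Y$. Fix $A\ge1$ and put $w^*(\xi)=H(\xi Y)^{-1/4}(1+\xi H^2/Y)^{-A}$. Then
\[
\xi^j\check w^{(j)}(\xi)\ll(1+\sqrt{\xi Y})^j\min\big(1,(\xi Y)^{3/4}\big)\,w^*(\xi).
\]
The function $w^*$ is decreasing, $\int_0^\infty w^*\ll(Y/H)^{1/2}$ and $\int_0^\infty(w^*)^2\ll H$.
\end{lemma}

\begin{proof}
We have $(z\partial_z)^jJ_\kappa(z)\ll(1+z)^j\min(z,z^{-1/2})$, which gives the bound for $\xi\le Y/H^2$. The function $x\mapsto J_\kappa(4\pi\sqrt{\xi x})$ is an eigenfunction of the symmetric operator $-\partial_xx\partial_x+\kappa^2/(4x)$, with eigenvalue $4\pi^2\xi$. This operator maps $w$ to $Y/H^2$ times an $H$-bump. Repeated integration by parts gives the bound for larger $\xi$. The last assertions are immediate.
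\end{proof}

Fix a smooth non-decreasing function $\eta$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $0<\delta\le\frac14$ let $W_\delta(s)=\eta(s/\delta)\,\eta((1-s)/\delta)$. Let $W_0=\mathbf 1_{(0,1]}$, so that $\check W_0=\Omega$.

\begin{lemma}\label{Wd}
Uniformly for $0\le\delta\le\frac14$ and $z>0$, we can write $\check W_\delta(z^2)=\sum_{\iota\in\{0,\pm1\}}\Omega_\iota(z)e(2\iota z)$ with
\[
z^j\Omega_{\pm1}^{(j)}(z)\ll\min(z,z^{-3/2}),\qquad z^j\Omega_0^{(j)}(z)\ll\min(z,z^{-2}).
\]
Moreover $|\Omega_1(z)|\gg z^{-3/2}$ if $z$ is large enough and $z\delta$ is small enough.
\end{lemma}

\begin{proof}
We have $\Omega(z^2)=(4\pi z^2)^{-1}\int_0^{4\pi z}sJ_\kappa(s)\dd s$. For bounded $z$ we put everything into $\Omega_0$. For large $z$ we write $J_\kappa$ as the mean of the two Hankel functions and compute their primitives along vertical rays. This gives a constant multiple of $z^{-2}$ and two oscillating terms, whose amplitudes are asymptotic to non-zero multiples of $z^{-3/2}$. A smooth partition of unity settles the case $\delta=0$.

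For $\delta>0$ we use $\check W_\delta(\xi)=-\int W_\delta'(s)\,s\,\Omega(s\xi)\dd s$. In terms of the amplitudes for $\delta=0$, the part $s>\frac12$ produces the amplitudes
\[
-\int_{1/2}^1W_\delta'(s)\,s\,\Omega_\iota(z\sqrt s)\,e\big(2\iota z(\sqrt s-1)\big)\dd s .
\]
When $\iota\ne0$, each application of $z\partial_z$ costs a factor $1+z\delta$, which an integration by parts in $s$ recovers. For large $z$ the new $\Omega_1$ is $1+O(z\delta)$ times the old one. The part $s<\frac12$ equals $-\delta U(z\sqrt\delta)$, where $U(z)=\int\eta'(s)s\,\Omega(sz^2)\dd s$. Integration by parts gives $z^jU^{(j)}(z)\ll\min(z,z^{-2})$, so this part can be included in $\Omega_0$.
\end{proof}

For integers $\nu\ge1$ and $x>1$, let $P_{\nu,t}(x)$ be the Legendre function $P^{-\nu}_{-1/2+it}(x)$. By \cite[7.141.5, 8.715.1]{GR} we have, with a constant $C_\nu$,
\begin{align}
\int_1^\infty e^{-vx}(x^2-1)^{\nu/2}P_{\nu,t}(x)\dd x&=\sqrt{2/\pi}\;v^{-\nu-1/2}K_{it}(v),\label{lap}\\
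P_{\nu,t}(\cosh\rho)&=\frac{C_\nu}{\sqrt{\sinh\rho}}\int_{-\rho}^\rho\Big(\frac{\cosh\rho-\cosh u}{\sinh\rho}\Big)^{\nu-1/2}e^{itu}\dd u.\label{md}
\end{align}
For $G\in C_c^\infty(1,\infty)$, the Mehler--Fock inversion formula \cite[\S14.20(vi)]{DLMF} gives
\begin{equation}\label{pl}
\frac1\pi\int_0^\infty\Big|\int_1^\infty G(x)P_{\nu,t}(x)\dd x\Big|^2\,t\sinh(\pi t)\,|\Gamma(\tfrac12+\nu+it)|^2\dd t=\int_1^\infty|G(x)|^2\dd x .
\end{equation}
The weight in \eqref{pl} is $\asymp t^{2\nu+1}$ for $t\ge1$.

\begin{lemma}\label{leg}
For real $t$ and $\rho>0$ we have $P_{\nu,t}(\cosh\rho)\ll(1+\rho)(\sinh\rho)^{-1/2}(1+\rho^{-1}+|t|)^{-\nu-1/2}$.
\end{lemma}

\begin{proof}
The quotient $\phi(u)$ in \eqref{md} satisfies $\phi(u)\asymp\min(1,\rho-|u|)$ and $\phi^{(j)}\ll\phi^{1-j}$. If $|t|\le1+\rho^{-1}$, we estimate the integral trivially. Otherwise we cut off the range $\rho-|u|\ll1/|t|$ smoothly and estimate it trivially. In the remaining range we integrate by parts $\nu+1$ times.
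\end{proof}

\subsection{Shifted convolution sums}

We need a version of the spectral expansion which is exact for all shifts, so we include a proof.

\begin{lemma}\label{spec}
There is a constant $C$, depending only on $k$, such that for $h\ge1$ and $F\in C_c^\infty(0,\infty)$,
\[
\sum_ma(m)a(m+h)F(m)=C\int c_\pi\lambda_\pi(h)\widetilde F(t_\pi)\dd\pi,\qquad
\widetilde F(t)=\frac1{\sqrt h}\int_0^\infty F(u)P_{\kappa,t}\Big(1+\frac{2u}h\Big)\dd u .
\]
\end{lemma}

\begin{proof}
Put $x_m=1+2m/h$ and $\beta_m=a(m)a(m+h)(x_m^2-1)^{\kappa/2}$. Take the $h$-th Fourier coefficient in the spectral expansion of $y^k|f(z)|^2$ and set $v=2\pi hy$. With a constant $C'$ depending only on $k$, we get
\[
\sum_m\beta_me^{-vx_m}=C'\sqrt h\int c_\pi\lambda_\pi(h)\sqrt{2/\pi}\;v^{-\kappa-1/2}K_{it_\pi}(v)\dd\pi\qquad(v>0).
\]
Divide by $v^3$. By \eqref{lap} and the uniqueness of the Laplace transform,
\[
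\frac12\sum_{x_m\le x}\beta_m(x-x_m)^2=C'\sqrt h\int c_\pi\lambda_\pi(h)(x^2-1)^{(\kappa+3)/2}P_{\kappa+3,t_\pi}(x)\dd\pi .
\]
The last integral converges absolutely and grows at most polynomially in $x$, by \eqref{good}, \eqref{kuz} and Lemma \ref{leg}. Formula \eqref{lap} also shows that the third derivative of $(x^2-1)^{(\kappa+3)/2}P_{\kappa+3,t}(x)$ is $(x^2-1)^{\kappa/2}P_{\kappa,t}(x)$. It remains to integrate both sides against the third derivative of $(x^2-1)^{-\kappa/2}F(h(x-1)/2)$.
\end{proof}

The next proposition is related to the averaged estimates of \cite[\S8]{BM}. It allows weights which are short or oscillating and which depend arbitrarily on the shift.

\begin{prop}\label{key}
Let $1\le d,\cL,P\le X^{O(1)}$, $1\ll M\le X^{O(1)}$ and $0<\sigma\le1$. For $1\le\ell\le\cL$ let $F_\ell$ be a smooth function, supported in an interval of length $O(\sigma M)$ on which $u\asymp M$. Assume that
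\[
\sum_\ell\|F_\ell^{(j)}\|_2^2\ll_j(P/M)^{2j}\cN^2\qquad(j\ge0).
\]
Put $\Delta=(1+d\cL/M)^{1/2}$ and $\mathcal S=\sum_\ell\sum_ma(m)a(m+d\ell)F_\ell(m)$. Then
\begin{equation}\label{key1}
\mathcal S\ll X^\eps\cN P^{1/2}\min\Big(d^\theta(P\Delta^2+\cL)^{1/2},\ \sigma^{1/4}(P^2\Delta^2+d)^{1/4}(P\Delta^2+\cL^2)^{1/4}\Big).
\end{equation}
If $\cL=1$, we also have
\begin{equation}\label{key2}
\mathcal S\ll X^\eps\cN(\sigma P)^{1/2}(P\Delta+d^{1/4}).
\end{equation}
\end{prop}

\begin{proof}
The bounds increase with $\cL$, so we may assume $\cL/2<\ell\le\cL$. Let $\widetilde F_\ell$ be the transform of Lemma \ref{spec} with $h=d\ell$. If $u\asymp M$ and $\cosh\rho=1+2u/h$, then
\[
1+\rho^{-1}\asymp\Delta,\qquad\rho\ll\Delta^{-1}\log X,\qquad h\sinh\rho\asymp M\Delta .
\]
Fix $A\ge0$ and let
\[
V(t)=(\Delta+|t|)^{2\kappa+1}\Big(1+\frac{|t|}{P\Delta}\Big)^{2A}\sum_\ell|\widetilde F_\ell(t)|^2 .
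\]
We claim that
\begin{equation}\label{V}
\sup_tV(t)\ll X^\eps\sigma\cN^2/\Delta,\qquad\int_{\mathbb R}V(t)\dd t\ll X^\eps\cN^2 .
\end{equation}
Suppose that $A=0$. The first bound follows from Lemma \ref{leg} and $\|F_\ell\|_1^2\ll\sigma M\|F_\ell\|_2^2$. It implies the second in the range $|t|\le\Delta$, and \eqref{pl} covers $|t|\ge\Delta$. For general $A$ we use Legendre's equation, which gives $(\frac14+t^2)\widetilde F=\widetilde{\mathcal DF}$ with
\[
\mathcal DF=-\big(u(u+h)F'\big)'+\frac{\kappa^2h^2}{4u(u+h)}F .
\]
The functions $(P\Delta)^{-2}\mathcal DF_\ell$ satisfy the same hypotheses as the $F_\ell$. This proves \eqref{V}.

Since $\lambda_\pi(d\ell)=\sum_{s\mid(d,\ell)}\mu(s)\lambda_\pi(d/s)\lambda_\pi(\ell/s)$, it is enough by Lemma \ref{spec} to fix $s\mid d$ and bound
\begin{equation}\label{tob}
\int|c_\pi\lambda_\pi(d/s)\cP_\pi(t_\pi)|\dd\pi,\qquad\cP_\pi(t)=\sum_\ell\lambda_\pi(\ell)\widetilde F_{s\ell}(t).
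\end{equation}
By \eqref{md}, the Fourier transform of $\cP_\pi$ is supported within $O(\Delta^{-1}\log X)$ of the origin. Hence $\cP_\pi$ is reproduced by convolution with a suitable dilate of a fixed Schwartz function. For $p\in\{1,2\}$ and any fixed $A'$, H\"older's inequality then gives
\begin{equation}\label{rep}
|\cP_\pi(t_\pi)|^{2p}\ll\frac{X^\eps}\Delta\int_{\mathbb R}|\cP_\pi(\tau)|^{2p}\Big(1+\frac{|t_\pi-\tau|}\Delta\Big)^{-A'}\dd\tau .
\end{equation}
For any coefficients $(b_\ell)_{\ell\le\cL}$, the Hecke relations give
\[
\Big(\sum_\ell b_\ell\lambda_\pi(\ell)\Big)^2=\sum_{n\le\cL^2}\lambda_\pi(n)\sum_{j\ge1}\sum_{\ell_1\ell_2=n}b_{j\ell_1}b_{j\ell_2}.
\]
The coefficients on the right have $\ell^2$-norm $\ll\cL^\eps\sum_j\sum_\ell|b_{j\ell}|^2\ll\cL^{2\eps}\sum_\ell|b_\ell|^2$.

Now let $U\ge\Delta$ and integrate \eqref{rep} over $\Delta+|t_\pi|\sim U$. For fixed $\tau$ we apply \eqref{ls} to $\cP_\pi(\tau)^p$ on intervals of length $\Delta$. The ratio of $U$ and $\Delta+|\tau|$, in either order, is $O(1+|t_\pi-\tau|/\Delta)$. Using \eqref{V}, we obtain
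\[
\int_{\Delta+|t_\pi|\sim U}|\cP_\pi(t_\pi)|^{2p}\dd\pi\ll(XU)^\eps\,\sigma^{p-1}(U\Delta+\cL^p)\left(\frac{\cN^2}{\Delta U^{2\kappa+1}}\Big(1+\frac U{P\Delta}\Big)^{-2A}\right)^{p}.
\]
In \eqref{tob} we either use $\lambda_\pi(d/s)\ll d^{\theta+\eps}$ and the Cauchy--Schwarz inequality, or \eqref{kuz} and H\"older's inequality with exponents $2,4,4$. By \eqref{good}, the range $\Delta+|t_\pi|\sim U$ contributes
\[
\ll(XU)^\eps\cN\Big(\frac U\Delta\Big)^{1/2}\Big(1+\frac U{P\Delta}\Big)^{-A}\min\Big(d^\theta(U\Delta+\cL)^{1/2},\ \sigma^{1/4}(U^2+d)^{1/4}(U\Delta+\cL^2)^{1/4}\Big).
\]
Summing over dyadic $U$ gives \eqref{key1}. For \eqref{key2}, insert the first bound of \eqref{V} into Lemma \ref{spec}, and apply the Cauchy--Schwarz inequality with \eqref{good} and the case $p=1$ of \eqref{kuz}.
\end{proof}

\section{The variance for a fixed modulus}\label{s3}
\subsection{Smoothing the cut-off}

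For real functions $v,w$ of bounded variation and bounded support, let
\[
S_b(w)=\sum_{n\equiv b\,[q]}a(n)w(n),\qquad B(v,w)=\sum_{b=1}^qS_b(v)S_b(w),
\]
\[
\Bd(v,w)=\frac1q\sum_{r\mid q}\frac{\varphi(r)}{r^2}\sum_{n\ge1}a(n)^2\,\check v\Big(\frac n{r^2}\Big)\check w\Big(\frac n{r^2}\Big),\qquad\Bo=B-\Bd .
\]
The forms $B$ and $\Bd$ are positive semi-definite, and $E(X,q)=\Bo(\mathbf 1_{(0,X]},\mathbf 1_{(0,X]})$. For $v,w\in C_c^\infty(0,\infty)$, we detect the congruence by additive characters, apply \eqref{vor} and use $c_r(h)=\sum_{d\mid(r,h)}d\mu(r/d)$. This gives
\begin{equation}\label{off}
\Bo(v,w)=\sum_{d\mid r\mid q}\frac{d\,\mu(r/d)}{qr^2}\sum_{\substack{m\equiv n\,[d]\\m\ne n}}a(m)a(n)\,\check v\Big(\frac m{r^2}\Big)\check w\Big(\frac n{r^2}\Big).
\end{equation}

\begin{lemma}\label{easy}
Let $w_1,w_2$ be bumps of lengths $H_1\le H_2$, with $w_1$ at $Y_1$. Then
\begin{gather}
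B(w_1,w_2)\ll X^\eps H_1(1+H_2/q),\qquad B(w_1,w_1)\ll X^\eps Y_1,\label{e1}\\
\Bd(w_1,w_2)\ll(H_1H_2)^{1/2},\qquad\Bo(w_1,w_2)\ll qX^{1+\eps}(H_1H_2)^{-1/2}.\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{e1} follow from the estimates of Deligne and Wilton respectively. By Lemma \ref{bump} and partial summation, $\sum_na(n)^2w_i^*(n/r^2)^2\ll r^2H_i$, which bounds $\Bd$. There are $O(MN/d)$ pairs $m\sim M$, $n\sim N$ with $m\ne n$ and $m\equiv n\,[d]$. Hence \eqref{off} is $\ll X^\eps q\int w_1^*\int w_2^*$, which gives the last bound.
\end{proof}

Given $1\le H_0\le X/4$, write
\begin{equation}\label{dec}
\mathbf 1_{(0,X]}=w_0+u_1+u_2,\qquad w_0(x)=W_{H_0/X}(x/X),
\end{equation}
where $u_1$ and $u_2$ are supported and monotone on $(0,2H_0]$ and $[X-2H_0,X]$ respectively. By telescoping the differences $W_\delta-W_{2\delta}$, we write $w_0$ as a sum of $O(\log X)$ bumps of lengths $H\ge H_0$.

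The transform of $\mathbf 1_{(0,s]}$ is $s\,\Omega(s\xi)\ll s^{1/4}\xi^{-3/4}$. Therefore $\check u_i(\xi)\ll\min(H_0(\xi Y)^{-1/4},Y^{1/4}\xi^{-3/4})$, with $Y=H_0$ for $i=1$ and $Y=X$ for $i=2$. It follows that $\Bd(u_i,u_i)\ll H_0$. If $H_0\le2$, we also have $B(u_i,u_i)\ll X^\eps$. The Cauchy--Schwarz inequality and Lemma \ref{easy} now give
\begin{equation}\label{uns}
E(X,q)=\Bo(w_0,w_0)+O(X^{1/2+\eps})\qquad(1\le H_0\le2).
\end{equation}

\subsection{Main term}

Let $\Phi_\delta(y)=y^{-1}\sum_na(n)^2\,\check W_\delta(n/y)^2$, so that $\Phi_0=\Phi$.

\begin{prop}\label{main}
Let $\sigma=\frac12$, or fix $\sigma$ with $\Theta/2<\sigma<\frac12$. Uniformly for $0\le\delta\le\frac14$ and $y>0$,
\[
\Phi_\delta(y)=c\|W_\delta\|_2^2+O(y^{\sigma-1}).
\]
Moreover $\Phi(y)\ll y^{1/2}$, and $\Phi(y)=c+o(y^{-1/2})$ as $y\to\infty$.
\end{prop}

\begin{proof}
The series $Z(s)=\sum a(n)^2n^{-s}$ equals $\zeta(s)L(s,\mathrm{sym}^2f)/\zeta(2s)$. Its only pole in $\Re s\ge\sigma$ is at $s=1$, and it has polynomial growth there. The convexity bound and $1/\zeta(2\sigma+2it)\ll(1+|t|)^\eps$ give $Z(\sigma+it)\ll(1+|t|)^{2-2\sigma+\eps}$.

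Split $\Psi=\check W_\delta^{\,2}$ smoothly into pieces $\Psi_T$ supported on $\xi\asymp T^2$, with $T\in2^{\mathbb Z}$. By Lemma \ref{Wd}, $(\xi\partial_\xi)^j\Psi_T\ll(1+T)^j\min(T^2,T^{-3})$. By Plancherel's formula and the Cauchy--Schwarz inequality, the Mellin transforms $\widehat\Psi_T$ satisfy
\[
\int_{\mathbb R}|Z(\sigma+it)\widehat\Psi_T(\sigma+it)|\dd t\ll(1+T)^{5/2-2\sigma+\eps}\,T^{2\sigma}\min(T^2,T^{-3})\ll\min(T^2,T^{-1/2+\eps}).
\]
We apply Mellin inversion to each piece, shift the contour and sum over $T$. This gives
\[
\Phi_\delta(y)=c\int_0^\infty\Psi(\xi)\dd\xi+\frac1{2i\pi}\int_{(\sigma)}Z(s)\widehat\Psi(s)y^{s-1}\dd s,
\]
with an absolutely convergent integral. Since $\int\Psi=\|W_\delta\|_2^2$, the first assertion follows. The last one is the Riemann--Lebesgue lemma. The bound $\Phi(y)\ll y^{1/2}$ follows from $\Omega(\xi)\ll\xi^{-3/4}$.
\end{proof}

We have $\Bd(w_0,w_0)=L\sum_{r\mid q}\varphi(r)\Phi_{H_0/X}(r^2/X)$. Taking $\sigma=\frac12$, we deduce that
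\begin{equation}\label{mt}
\MT(X,q)=cX+O\big(q^{-1}X^{3/2}g(q)\big),\qquad\Bd(w_0,w_0)=cX+O\big(H_0+q^{-1}X^{3/2}g(q)\big).
\end{equation}

\subsection{Error term for $q\le X^{2/3}$}

Here we need bounds for the variance in a short interval.

\begin{prop}\label{short}
Let $X^{3/7}\le q\le X^{2/3}$ and $R=X^{2/5}q^{-3/5}$. Every $H$-bump $w$ satisfies
\[
B(w,w)\ll X^\eps\min\big(RH,\ H+q^{\theta/2}X^{3/4}\big).
\]
\end{prop}

\begin{proof}
Put $\cL=H/q$. Lemma \ref{easy} gives
\begin{equation}\label{triv}
B(w,w)\ll X^\eps H\big(1+\min(\cL,L/\cL^2)\big),
\end{equation}
so we may assume $\cL\ge1$. We claim that for $H\le G\le X$ and $T=X/G$,
\begin{equation}\label{emb}
B(w,w)\ll X^\eps G+X^\eps(X\cL)^{1/2}\min\Big(q^\theta(T+\cL)^{1/2},\ (T+q/T)^{1/4}(T+\cL^2)^{1/4}\Big).
\end{equation}

Let $w$ be at $Y$. If $Y\le32G$, the claim follows from \eqref{e1}. Otherwise put $w_s(x)=w(x-s)$, and fix a smooth $\chi\ge\mathbf 1_{[-1,1]}$ supported in $[-2,2]$. Apply \eqref{sob} to $s\mapsto S_b(w_s)$ on $[0,H]$, and note that $Hw'$ is again an $H$-bump. By positivity, it is enough to bound
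\[
\frac1H\int\chi\Big(\frac sG\Big)B(w_s,w_s)\dd s=\sum_ma(m)^2F_0(m)+2\sum_{1\le\ell\le8\cL}\sum_ma(m)a(m+q\ell)F_\ell(m),
\]
where
\[
F_\ell(u)=\frac1H\int\chi\Big(\frac{u-x}G\Big)w(x)w(x+q\ell)\dd x .
\]
The function $F_\ell$ is supported in an interval of length $O(G)$ on which $u\asymp Y$, and $F_\ell^{(j)}\ll G^{-j}$. The first sum is $O(X^\eps G)$. To the second we apply \eqref{key1} with $M=Y$, $P=\sigma^{-1}=Y/G$, $\cN^2=\cL G$ and $\Delta\asymp1$. We get \eqref{emb} with $(Y\cL)^{1/2}$ and $Y/G$ in place of $(X\cL)^{1/2}$ and $T$. That expression increases with $Y$, so the claim follows.

We now prove the bound $X^\eps RH$. By \eqref{triv} we may assume $R\le\cL\le(L/R)^{1/2}$. Take $G=RH$, so that $T=L/(R\cL)\ge\cL$. We have $R^5=L^2/q$, and $L\le qR$ because $q\ge X^{3/7}$. Consequently $T\le L/R^2\le\min\big((qR)^{1/2},q/R\big)$, and
\[
(T+q/T)(T+\cL^2)=T^2+q+T\cL^2+q\cL^2/T\ll q\cL^2/R .
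\]
Up to $X^\eps$, the fourth power of the last term of \eqref{emb} is thus $\ll X^2q\cL^4/R=(RH)^4$, as required.

For the other bound take $G=\max(H,q^{\theta/2}X^{3/4})$. If $\cL\ge T$, then $HL/\cL^2=X/\cL\le G$ and \eqref{triv} suffices. If $\cL\le T$, then \eqref{emb} gives $B(w,w)\ll X^\eps(G+q^\theta X^{3/2}/G)\ll X^\eps G$.
\end{proof}

\subsection{Error term for $q>X^{2/3}$}

In this range we apply Proposition \ref{key} to the dual sum \eqref{off}. Put
\[
\Lambda(T)=\min\Big(q^\theta,\ (1+q/T^2)^{1/4}(1+T/L)^{1/2}\Big).
\]

\begin{prop}\label{dual}
Let $1\le H\le H_2$ and $T=X/H$. Let $w$ be an $H_2$-bump at $Y$. Let $v$ and $\cV$ be given by one of the following.
\begin{enumerate}
\item[(a)] The function $v$ is an $H$-bump, and $\cV^2=H$.
\item[(b)] We have $H_2\ge qX^\eps$ and $v=w\psi$, where $\psi(x)=\sum_{0<|j|\le q/H}\psi_je(jx/q)$ is real and $|\psi_j|\le1$. In this case $\cV^2=H_2\sum_j|\psi_j|^2$.
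\end{enumerate}
Then
\[
\Bo(v,w)\ll X^{O(\eps)}\,\cV L^{1/2}\,T\Lambda(T).
\]
In case (b), $\Bd(v,w)$ is negligible.
\end{prop}

\begin{proof}
In both cases, the integration by parts of Lemma \ref{bump} shows that the range $\xi>X^\eps T^2/X$ of $\check v(\xi)$ contributes negligibly. We claim that for $d\mid r\mid q$, $j\ge0$ and $1\ll u\le X^{O(1)}$,
\begin{equation}\label{samp}
\sum_{1\le\ell\le X^{O(1)}}\Big|u^j\partial_u^j\,\check v\Big(\frac{u+d\ell}{r^2}\Big)\Big|^2\ll X^\eps\Big(1+\frac{\sqrt{uX}}r\Big)^{2j}\Big(\frac{r^2}d+q\Big)\cV^2 .
\end{equation}
In case (a) this follows from Lemma \ref{bump}, by comparing the sum with $\int(v^*)^2$. For the same reason it holds for $w$, with $H_2$ in place of $\cV^2$.

In case (b), let $\xi_0=X^{-\eps}Y/q^2$. Integrating by parts against the exponentials in $\psi$ gains a factor $q(H_2^{-1}+\sqrt{\xi/Y})$ each time. So $\check v$ and its derivatives are negligible for $\xi\le\xi_0$. By Lemma \ref{bump}, the range $\xi\ge\xi_0$ of $\check w(\xi)$ is negligible. Hence $\Bd(v,w)$ is negligible, and in \eqref{off} we may assume that the smaller variable is attached to $w$.

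Next, we have
\[
\partial_\xi J_\nu(4\pi\sqrt{\xi x})=\pi\sqrt{x/\xi}\,(J_{\nu-1}-J_{\nu+1})(4\pi\sqrt{\xi x}).
\]
Thus $\check v^{(j)}$ is a linear combination of the products of $\xi^{i/2-j}$ with Hankel transforms of $x^{i/2}v(x)$, for $0\le i\le j$. Since $\xi_0Y\ge1$, unitarity gives
\[
\int_{\xi_0}^\infty|\check v^{(j)}(\xi)|^2(\xi/Y)^j\dd\xi\ll\|v\|_2^2\ll\cV^2 .
\]
Apply \eqref{sob} on the disjoint intervals of length $\min(d/r^2,1/q)$ which start at the points $\xi_\ell=(u+d\ell)/r^2\ge\xi_0$. On these intervals $q^{-2}\le X^\eps\xi/Y$. We obtain
\[
\sum_{\xi_\ell\ge\xi_0}|\check v^{(j)}(\xi_\ell)|^2(\xi_\ell/Y)^j\ll X^\eps(r^2/d+q)\cV^2 .
\]
As $\xi_\ell/Y\ge u/(r^2X)$, this proves \eqref{samp}.

We now fix $d\mid r\mid q$ in \eqref{off}. Call the smaller variable $m$ and the larger one $m+d\ell$. In both cases $m$ is attached to a bump. Localise it to $m\asymp M$ by a smooth dyadic partition of unity, and put $z=\sqrt{MX}/r$. One of the two variables is attached to $w$, so we may assume
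\[
z\ll X^\eps\frac X{H_2},\qquad\ell\le\cL:=X^\eps\lambda\frac{T^2}L,\qquad\text{where }\lambda=\frac{r^2}{dq}\in\Big[\frac dq,\frac qd\Big].
\]
This part of \eqref{off} is $(d/q)\mu(r/d)$ times a sum $\mathcal S$ as in Proposition \ref{key}, with
\[
F_\ell(u)=\frac1{r^2}\,\chi\Big(\frac uM\Big)\,\check v_1\Big(\frac u{r^2}\Big)\,\check v_2\Big(\frac{u+d\ell}{r^2}\Big).
\]
Here $\chi$ comes from the partition of unity, $\{v_1,v_2\}=\{v,w\}$, and $v_1$ is a bump. By Lemma \ref{bump} for $v_1$ and \eqref{samp} for $v_2$, the hypotheses of Proposition \ref{key} hold with $\sigma=1$, $P=1+z$ and
\[
\cN^2=X^\eps\min(1,z^3)\,H_2\cV^2\,\frac{1+\lambda^{-1}}d .
\]
Moreover $\Delta\ll X^\eps T/z$, so that $P\Delta^2\le P^2\Delta^2\ll X^{2\eps}T^2(1+z^{-1})^2$. The minimum in \eqref{key1} is therefore
\[
\ll X^{O(\eps)}(1+z^{-1})(1+\lambda)^{1/2}\,T\Lambda(T).
\]
Finally, $(1+\lambda)(1+\lambda^{-1})\le4q/d$ and $PH_2\ll X^{1+\eps}$. Hence $(d/q)\mathcal S\ll X^{O(\eps)}\cV L^{1/2}T\Lambda(T)$. We sum over $M$, $d$ and $r$.
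\end{proof}

\begin{prop}\label{large}
Let $X^{2/3}\le H_0\le\min(q,X/4)$ and $T_0=X/H_0$. Assume that
\begin{equation}\label{cond}
T_0\Lambda(T_0)\ll H_0^{1/2}.
\end{equation}
Then $E(X,q)\ll X^\eps H_0L^{1/2}$.
\end{prop}

\begin{proof}
We use \eqref{dec} and put $u=u_1+u_2$. Then
\[
E(X,q)=\big(\Bd(w_0,w_0)-\MT(X,q)\big)+\Bo(w_0,w_0)+2B(u,w_0)+B(u,u).
\]
The first term is acceptable by \eqref{mt}, because $X^{3/2}/q\le X^{2/3}L^{1/2}$. The last term is $O(X^\eps H_0)$, because $H_0\le q$.

The function $T^{1/2}\Lambda(T)$ is increasing. By case (a) of Proposition \ref{dual}, every pair of bumps in $w_0$ contributes to $\Bo(w_0,w_0)$ an amount
\[
\ll X^\eps(H_0L)^{1/2}T_0\Lambda(T_0)\ll X^\eps H_0L^{1/2}.
\]

It remains to bound $B(u_i,w)=\sum_na(n)u_i(n)S_n(w)$, where $w$ is an $H_2$-bump with $H_2\ge H_0$. If $H_2<qX^\eps$, then $S_n(w)\ll X^{2\eps}$ and the trivial bound suffices. Otherwise let $x_0$ be the centre of the interval of length $2H_0$ which supports $u_i$. Put $K=\lceil q/(8H_0)\rceil$ and consider the Fej\'er kernel
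\[
\Big|\frac1K\sum_{0\le j<K}e\Big(\frac{j(x-x_0)}q\Big)\Big|^2=\frac1K+\psi(x).
\]
It has period $q$ and is $\gg1$ on the support of $u_i$. The Cauchy--Schwarz inequality gives
\[
B(u_i,w)^2\ll X^\eps H_0\sum_{b=1}^q\Big(\frac1K+\psi(b)\Big)S_b(w)^2=X^\eps H_0\Big(\frac{B(w,w)}K+B(w\psi,w)\Big).
\]
By \eqref{e1}, $B(w,w)/K\ll X^\eps H_0L$. Case (b) of Proposition \ref{dual} applies with $H=H_0$ and $\cV^2\ll H_2/K\ll H_0L$. It gives
\[
B(w\psi,w)\ll X^\eps H_0^{1/2}L\,T_0\Lambda(T_0)\ll X^\eps H_0L .
\]
Thus $B(u_i,w)\ll X^\eps H_0L^{1/2}$.
\end{proof}

\subsection{Final computations}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose first that $q\le X^{2/3}$. By \eqref{uns} it is enough to bound $\Bo(w_1,w_2)$ for bumps of lengths $H_1\le H_2$. Put $\Pi=(H_1H_2)^{1/2}$. Lemma \ref{easy} gives
\[
\Bo(w_1,w_2)\ll X^\eps\min\big(\Pi+\Pi^2/q,\ qX/\Pi\big)\ll q^{1/3}X^{2/3+\eps},
\]
which settles the range $q<X^{3/7}$.

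Let $X^{3/7}\le q\le X^{2/3}$. If $H_2\le(qX)^{1/2}$, then the Cauchy--Schwarz inequality, \eqref{e2} and Proposition \ref{short} give
\[
\Bo(w_1,w_2)\ll X^\eps\big((qX)^{1/2}+q^{\theta/2}X^{3/4}\big).
\]
If $H_2>(qX)^{1/2}$, then $B(w_2,w_2)\ll X^\eps H_2$ by \eqref{e2}, while $B(w_1,w_1)\ll X^\eps RH_1$. Hence
\[
\Bo(w_1,w_2)\ll X^\eps\min\big(R^{1/2}\Pi,\ qX/\Pi\big)\le X^\eps(qX)^{1/2}R^{1/4}=q^{7/20}X^{3/5+\eps}.
\]
Since $R\ge1$, this settles the second range.

Let $q>X^{2/3}$. The choice $H_0=X^{2/3}q^{2\theta/3}$ satisfies \eqref{cond}, because $\Lambda\le q^\theta$. The choice $H_0=X^{1/3}q^{1/2}$ also satisfies it. Indeed, in that case $L\le T_0\le q^{1/2}$, so that
\[
T_0\Lambda(T_0)\ll T_0\,q^{1/4}L^{-1/2}=X^{1/6}q^{1/4}=H_0^{1/2}.
\]
The smaller of these two values lies between $X^{2/3}$ and $\min(q,X/4)$. Proposition \ref{large} gives the third bound. In all three ranges $\cE(X,q)\ll X^{5/6}$.
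\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have
\[
\MT(X,q)-cX=L\sum_{r\mid q}\varphi(r)\big(\Phi(r^2/X)-c\big),
\]
so the first and third parts follow from Theorem \ref{th1} and Proposition \ref{main}.

For the second, fix $\beta>0$ such that $\Phi(y)\le c/2$ for $y\le4\beta^2$. Take $q=p_1p_2$, with primes $p_1\sim\beta X^{1/2}$ and $p_2\sim X^{\alpha-1/2}$. The divisors $r=1,p_1,p_2$ together contribute at most $-\frac c2L\varphi(p_1)$, and $L\varphi(p_1)\asymp X^{3/2}/q$. The divisor $r=q$ contributes $o(X^{3/2}/q)$. Finally, $E(X,q)=o(X^{3/2}/q)$ because $\alpha<\frac23$, and $g(q)\le4$.
\end{proof}

\begin{rmk}\label{nearX}
When $q$ is very close to $X$, one gains by treating the original shifts one at a time. Let $1\le h<X$ and split the range $m\le X-h$ into bumps. For an $H$-bump $w$ at $Y$, we use the trivial bound and Proposition \ref{key} with $d=h$, $\cL=1$, $M=Y$, $P=\sigma^{-1}=Y/H$ and $\cN^2=H$. Since $P\Delta\ll X/H$, we get
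\[
\sum_ma(m)a(m+h)w(m)\ll X^\eps\min\Big(H,\ \frac{X^{1+\theta}}{H^{1/2}},\ \frac X{H^{1/2}}+H^{1/2}X^{1/4}\Big)\ll X^\eps\big(X^{2/3}+X^{5/8+\theta/2}\big).
\]
Summing over the multiples $h$ of $q$, and using the Rankin--Selberg estimate and \eqref{mt}, we find
\[
E(X,q)\ll X^\eps L\big(X^{2/3}+X^{5/8+\theta/2}\big)\ll q^{-1}X^{215/128+\eps}.
\]
\end{rmk}

\section{The error term in mean square}\label{s4}
\subsection{The dual sums}

Let $W=W_{1/X}$, and let $\Omega_\iota$ be its amplitudes from Lemma \ref{Wd}. Put
\[
\Sigma_d(y)=y^4\sum_{\substack{m<n\le X^4\\ m\equiv n\,[d]}}a(m)a(n)\,\check W(my^2)\check W(ny^2).
\]
Let $X\le x\le2X$ and $q\le X$. We apply \eqref{uns} with $x$ in place of $X$ and $H_0=x/X$, and then \eqref{off}. The terms with $n>X^4$ are negligible by Lemma \ref{bump}, so
\begin{equation}\label{Ex}
E(x,q)=\frac2q\sum_{d\mid r\mid q}d\,\mu(r/d)\,r^2\,\Sigma_d\Big(\frac{\sqrt x}r\Big)+O(X^{1/2+\eps}).
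\end{equation}
For powers of two $M\le N\le X^4$, let $\Sigma_d^{M,N}$ be the part of $\Sigma_d$ with $m\sim M$ and $n\sim N$. It vanishes unless $2N>d$.

The next lemma combines a mean value estimate of Jutila (see \cite[\S1]{Suv}) with the Rademacher--Menshov device. Define
\[
V_M(h)=\sup\sum_j\Big|\sum_{m\in I_j}a(m)a(m+h)\Big|^2,
\]
where the supremum is over all families of disjoint subintervals $I_j$ of $[M,2M)$.

\begin{lemma}\label{var}
We have $\sum_{1\le h\le2N}V_M(h)\ll X^\eps MN$.
\end{lemma}

\begin{proof}
For an interval of integers $I\subset[M,2M)$, Parseval's formula and Wilton's estimate give
\[
\sum_{1\le h\le2N}\Big|\sum_{m\in I}a(m)a(m+h)\Big|^2\le\int_0^1\Big|\sum_{m\in I}a(m)e(m\alpha)\Big|^2\Big|\sum_{n\le4N}a(n)e(n\alpha)\Big|^2\dd\alpha\ll X^\eps|I|N .
\]
Each $I_j$ is a disjoint union of $O(\log X)$ intervals of the form $[2^is,2^i(s+1))$, and distinct $I_j$ use distinct ones. Apply the Cauchy--Schwarz inequality, and sum the bound above over all such intervals in $[M,2M)$.
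\end{proof}

\begin{prop}\label{ms}
Let $1\ll D\le X$ and $Y>0$. Put $M_*=\max(M,Y^{-2})$ and $N_*=\max(N,Y^{-2})$. Then
\[
\sum_{d\sim D}\frac1Y\int_{Y/2}^{2Y}\big|\Sigma_d^{M,N}(y)\big|^2\dd y\ll X^\eps Y^2\Big(\frac1D+\frac1{\sqrt{M_*N_*}}\Big).
\]
\end{prop}

\begin{proof}
Write $n=m+h$ and insert Lemma \ref{Wd}. For each $\iota_1,\iota_2\in\{0,\pm1\}$ we get a sum
\[
\sum_{h\equiv0\,[d]}\sum_ma(m)a(m+h)\,\omega_y(m,h)\,e\big(2y\nu(m,h)\big),
\]
where
\[
\nu(m,h)=\iota_1\sqrt{m+h}+\iota_2\sqrt m,\qquad\omega_y(m,h)=y^4\,\Omega_{\iota_1}(y\sqrt{m+h})\,\Omega_{\iota_2}(y\sqrt m).
\]
As functions of $m$, both $\omega_y$ and $y\partial_y\omega_y$ have supremum and total variation $O(\omega^*)$. Here $(\omega^*)^2=Y^2(M_*N_*)^{-3/2}$ if $\iota_1\ne0$, and there is an extra factor $(1+Y\sqrt N)^{-1}$ if $\iota_1=0$. By \eqref{sob}, applied in the variable of the amplitude alone, we may replace $\omega_y$ by a weight $\omega$ which has the same bounds and does not depend on $y$.

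Gallagher's lemma \cite[Lemma 1]{Gal} implies that for any finite sum,
\[
\frac1Y\int_{-2Y}^{2Y}\Big|\sum_\nu b_\nu e(2y\nu)\Big|^2\dd y\ll\sup\sum_j\Big|\sum_{\nu\in J_j}b_\nu\Big|^2,
\]
where the supremum is over the partitions of $\mathbb R$ into intervals $J_j$ of length $1/(8Y)$.

Let $K$ bound the number of multiples $h$ of $d$ which contribute to one $J_j$. If $\iota_1\ne0$, the condition $\nu\in J_j$ confines $\sqrt n$ to an interval of length $O(\sqrt{M_*})$. It thus confines $h$ to an interval of length $O(\sqrt{M_*N})$, and $K\ll1+\sqrt{M_*N}/D$. If $\iota_1=0$, we use $K\ll N/D$. In both cases
\[
K(\omega^*)^2\ll Y^2(M_*N_*)^{-3/2}\big(1+\sqrt{M_*N_*}/D\big).
\]
For fixed $h$ the frequency $\nu$ is monotone in $m$, so the conditions $\nu\in J_j$ cut out disjoint intervals of $m$. By the Cauchy--Schwarz inequality in $h$ and partial summation in $m$, the mean square over $y$ is
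\[
\ll K(\omega^*)^2\sum_{\substack{1\le h\le2N\\ d\mid h}}V_M(h).
\]
We sum over $d$, and conclude by the divisor bound and Lemma \ref{var}.
\end{proof}

\subsection{The upper bound}

From now on $\mathcal R=\min(Q,X/Q)$. In \eqref{Ex} write $r=ds_1$ and $q=ds_1s_2$. We apply the Cauchy--Schwarz inequality to the sums over divisors and over $M,N$, at a cost of $X^\eps$. Fix $s_1,s_2$ and a range $d\sim D$ with $D\le Q/(s_1s_2)$. Use Proposition \ref{ms} with $Y=\sqrt X/(s_1D)$, noting that $N_*\gg D$ and $M_*\ge\max(1,Y^{-2})$. The contribution to $X^{-1}\sum_{q\le Q}\int_X^{2X}E(x,q)^2\dd x$ is
\[
\ll X^\eps\frac{(s_1D)^4Y^2}{(s_1s_2)^2}\Big(\frac1D+\frac{\min(1,Y)}{\sqrt D}\Big)
=\frac{X^{1+\eps}}{s_2^2}\big(D+D^{3/2}\min(1,Y)\big)\ll\frac{X^{1+\eps}Q\mathcal R^{1/2}}{s_1s_2^2}.
\]
Summing over $D$, $s_1$ and $s_2$ proves the upper bound in Theorem \ref{th2}.

\subsection{The lower bound}

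The sum over $q\le Q$ increases with $Q$, and the claimed exponent is continuous in $\alpha$. We may therefore assume $\alpha\notin\{\frac12,1\}$. Put
\[
Y=\sqrt X/Q,\qquad M_0=\max(1,Y^{-2})=Q/\mathcal R,\qquad\mathcal M=Y^2(QM_0)^{-1/2}.
\]
Let $Z$ be a fixed positive power of $X$ with $Z^4\le\mathcal R$. We take $\eps$ small in terms of its exponent.

M\"obius inversion in \eqref{Ex} gives
\[
\sum_{s\mid q}\frac{\mu(s)}sE\Big(x,\frac qs\Big)=2q^2\mathcal F_q\Big(\frac{\sqrt x}q\Big)+O(X^{1/2+\eps}),\qquad\mathcal F_q=\sum_{s\mid q}\frac{\mu(s)}s\Sigma_{q/s}.
\]
Fix a non-zero smooth function $\chi_0\ge0$ supported in $[1.2,1.4]$, and define
\[
\|\mathcal F\|^2=\sum_{0.9Q\le q\le Q}\frac1Y\int\chi_0\Big(\frac yY\Big)|\mathcal F_q(y)|^2\dd y .
\]
In this range $x=q^2y^2$ lies in $[X,2X]$. Since $Q^4\mathcal M=QX\mathcal R^{1/2}$, it is enough to prove
\begin{equation}\label{goal}
\|\mathcal F\|^2\gg X^{-\eps}\mathcal M .
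\end{equation}

\emph{Truncation.} By Proposition \ref{ms}, the part of $\mathcal F$ attached to $(s,M,N)$ has squared norm
\[
\ll X^\eps\mathcal M\left(\frac1{s\mathcal R^{1/2}}+\frac1{s^2}\Big(\frac{M_0Q}{M_*N}\Big)^{1/2}\right),
\]
and it vanishes unless $N\gg Q/s$. Each $q$ has $O(X^\eps)$ divisors. So the parts with $s>Z$, $M>ZM_0$ or $N>ZQ$ have total squared norm $O(X^\eps Z^{-1/2}\mathcal M)$, and we discard them. In the remaining terms $m<M_1$, for some $M_1\asymp ZM_0$. The shift $h=n-m$ is a multiple of $q/s$ for some $s\le Z$, so either $h=q$ or $|h-q|\ge q/Z$.

\emph{Isolating the shift $h=q$.} Expand both factors $\check W$ by Lemma \ref{Wd}, as in the proof of Proposition \ref{ms}. The terms with $h=q$ and $\iota_1=1$ have frequency $\nu=\sqrt q+O(\sqrt{M_1})$. Since $\sqrt{M_1}=o(\sqrt Q/Z)$, all the other frequencies are at distance $\gg\sqrt Q/Z$ from these. We have $Y\sqrt Q/Z\ge Z$. Repeated integration by parts in $y$ thus shows that the two groups of terms are orthogonal up to a negligible error.

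The shift $h=q$ occurs with the coefficient
\[
\sum_{s\mid q,\ s\le Z}\frac{\mu(s)}s=\frac{\varphi(q)}q+O\Big(\frac{\tau(q)}Z\Big)\gg X^{-\eps}.
\]
So \eqref{goal} reduces to $\|\mathcal G\|^2\gg\mathcal M$, where
\[
\mathcal G_q(y)=y^4\sum_{m<M_1}b_m\,a(m+q)\,\Xi(m+q),\qquad b_m=a(m)\check W(my^2),\qquad\Xi(n)=\Omega_1(y\sqrt n)\,e(2y\sqrt n).
\]
By Lemma \ref{Wd}, $|\Xi(n)|\asymp\Xi_0:=(Y\sqrt Q)^{-3/2}$ for $n\asymp Q$.

\emph{The case $\alpha<\frac12$.} Here $Y$ is a positive power of $X$ and $M_1\asymp Z=o(\sqrt Q)$. The frequency $\sqrt{q+1}+1$ is at distance $\gg1$ from all the other frequencies $\sqrt{q+m}+\iota_2\sqrt m$ of $\mathcal G_q$. Orthogonality and the Rankin--Selberg estimate give
\[
\|\mathcal G\|^2\gg Y^8\,Y^{-3}\,\Xi_0^2\sum_{0.9Q\le q\le Q}a(q+1)^2\gg Y^2Q^{-1/2}=\mathcal M .
\]

\emph{The case $\alpha>\frac12$.} Here $M_0=Y^{-2}$ is a positive power of $X$. Fix $y\asymp Y$ and a non-zero smooth function $0\le\chi\le1$ supported in $[0.9,1]$. Set $b_m=0$ unless $1\le m<M_1$. Expanding the square gives
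\[
y^{-8}\sum_q\chi\Big(\frac qQ\Big)|\mathcal G_q(y)|^2=\sum_na(n)^2F_0(n)+2\Re\sum_{1\le\ell\le M_1}\sum_na(n)a(n+\ell)F_\ell(n),
\]
where
\[
F_\ell(u)=\overline{\Xi(u)}\,\Xi(u+\ell)\sum_mb_mb_{m+\ell}\,\chi\Big(\frac{u-m}Q\Big).
\]
We have $\check W=\Omega+O(1/X)$, and $\Omega(\xi)>0$ for small $\xi>0$. By the Rankin--Selberg estimate, the first sum is $\gg\Xi_0^2Q\sum_mb_m^2\gg\Xi_0^2QM_0$.

In the second sum the product $\overline{\Xi(u)}\,\Xi(u+\ell)$ does not oscillate, because $YM_1/\sqrt Q\ll Z\mathcal R^{-1/2}\le1$. The function $\check W$ has bounded total variation, so Wilton's estimate gives $\sum_mb_me(m\beta)\ll X^\eps M_1^{1/2}$ uniformly in $\beta$. By Parseval's formula,
\[
\sum_\ell\|F_\ell^{(j)}\|_2^2\ll Q^{-2j}\,X^\eps\,\Xi_0^4\,QM_1^2 .
\]
We apply \eqref{key1} with $d=P=\sigma=1$, $M=Q$ and $\cL=M_1$. The second sum is
\[
\ll X^\eps\,\Xi_0^2\,Q^{1/2}M_1^{3/2}\ll X^\eps Z^{3/2}\mathcal R^{-1/2}\,\Xi_0^2QM_0=o(\Xi_0^2QM_0).
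\]
Hence $\|\mathcal G\|^2\gg Y^8\,\Xi_0^2\,QM_0=Y^3Q^{-1/2}=\mathcal M$. This proves \eqref{goal} and completes the proof of Theorem \ref{th2}.\qed

\end{document}
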